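\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Four-Coloring Almost All Graphs on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Four Color Theorem fails on every surface other than the sphere, even for locally planar graphs, and no efficient way of recognizing the exceptions is known. We show that it holds for almost all graphs. For every fixed surface, we give a polynomial-time algorithm that 4-colors all but a vanishing fraction of the $n$-vertex labeled graphs embeddable in it. This proves the conjecture of Chapuy, Fusy, Gim\'enez, Mohar, and Noy (2011) that a random graph of fixed genus has chromatic number 4.

The reason is that all large obstructions to 4-coloring are fragile. A locally planar graph has many disjoint vertex sets of bounded size, each of whose removal leaves a 4-colorable graph, and these sets can be kept away from any sparse set of vertices. Our starting point is the recent theorem of Inoue et al.\ that planar triangulations have linearly many reducible configurations or obstructing cycles.
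\end{abstract}

\section{Introduction}

The Four Color Theorem (4CT) of Appel and Haken \cite{AH} settles coloring on the sphere, and Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup \cite{linear} have now shown that the coloring can be found in linear time. What remains of 4CT on other surfaces?

Thomassen proved that locally planar graphs are 5-colorable \cite{Th93}, and that $k$-colorability on a fixed surface is decidable in polynomial time for $k\ge5$ \cite{Th97}. Four colors behave differently. Fisk \cite{Fisk} found triangulations that need five colors however large their planar neighborhoods are. There is no description of all such obstructions, and the complexity of 4-colorability is open on every surface but the sphere (see \cite{DK}).

One may still hope that the obstructions are rare. Chapuy, Fusy, Gim\'enez, Mohar, and Noy \cite{CFGMN} showed that a random graph of fixed genus has chromatic number 4 or 5 with high probability, and conjectured that the value is 4. We prove this for all surfaces, orientable or not, and we also find the coloring.

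\begin{theorem}\label{thm:main}
For every surface $\Sigma$ there are a constant $c>0$ and a deterministic polynomial-time algorithm that 4-colors all but an $O(n^{-c})$ fraction of the graphs on $\{1,\ldots,n\}$ that embed in $\Sigma$. A uniformly random such graph has chromatic number 4 with probability $1-O(n^{-c})$.
\end{theorem}

The proof also gives a result about every locally planar graph. The \emph{edge-width} of an embedded graph is the length of its shortest noncontractible cycle.

\begin{theorem}\label{thm:perc}
For every surface $\Sigma$ there are $\eps>0$ and $k$ with the following property. Let $G$ be embedded in $\Sigma$ with edge-width at least $2w$, and delete each vertex independently with probability $p$. The remaining graph is 4-colorable with probability at least $1-(1-p^k)^{\lfloor\eps w/k\rfloor}$.
\end{theorem}

We do not settle the worst-case complexity of 4-colorability. The degree of our polynomial is very large and depends on $\Sigma$.

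\subsection{Graph theoretic foundations}

Graphs are simple, and a \emph{coloring} is a proper coloring with colors $1,2,3,4$. We fix a closed surface $\Sigma$ of Euler genus $g\ge1$, and all constants may depend on it. Embeddings need not be cellular. A contractible cycle bounds a unique disc, its \emph{inside}. A connected subgraph with no noncontractible cycle lies in a disc; see \cite{MT}.

\paragraph{Kempe chains and Kempe changes}
A \emph{pairing} splits the four colors into two pairs. Its \emph{chains} in a colored graph are the components of the two subgraphs induced by these pairs. A \emph{Kempe change} selects a pairing and exchanges the two colors on some of its chains.

\paragraph{Reducible configurations}
We use the definitions of \cite{nearlinear,linear}, and recall what we need from them. A \emph{configuration} is a near-triangulation with prescribed degrees. Its \emph{free completion} surrounds it by a cycle, the \emph{ring}, so that these degrees are attained. If a configuration is induced in a plane triangulation, the inclusion extends to a homomorphism from the free completion. This homomorphism preserves the edges and their cyclic order at every vertex of the configuration.

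The configuration is \emph{D-reducible} if every coloring of the ring has a finite \emph{level}, in the following sense. Colorings of level 0 extend to the free completion. If the level is positive, then in every colored plane graph that has the colored ring as a facial cycle, some Kempe change lowers the level. It is classical that a single vertex of degree at least 5 is not D-reducible; see \cite{WT}.

A cycle in a plane triangulation is \emph{obstructing} if it has length at most 4 and a vertex on each side, or length 5 and at least two vertices on each side. Two subgraphs are \emph{non-touching} if they are disjoint and no edge joins them.

\subsection{Previous work}

Besides 4CT and its algorithm, we use two computer-assisted theorems as black boxes. The first underlies the linear-time algorithm.

\begin{theorem}[\cite{nearlinear}]\label{thm:many}
There are $c_0>0$ and $n_0$ such that every plane triangulation with $N\ge n_0$ vertices contains either
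\begin{itemize}
\item[(a)] at least $c_0N$ pairwise non-touching induced D-reducible configurations from a fixed finite list, with rings of size at most 18 and levels at most 25, or
\item[(b)] at least $c_0N$ pairwise non-touching obstructing cycles.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{proj}]\label{thm:proj}
Every cyclically 4-edge-connected cubic graph embeddable in the projective plane, other than the Petersen graph, has a 3-edge-coloring. One can be found in polynomial time.
\end{theorem}

We also borrow from \cite{nearlinear} the observation that one random Kempe change lowers the level of a constant fraction of many configurations. That paper points to other surfaces as a likely application of Theorem~\ref{thm:many}.

\subsection{Our contribution: fragile obstructions}

Our main technical result is the following. We call the vertices of $P$ \emph{protected}.

\begin{theorem}\label{thm:delete}
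There are $\eps\in(0,1)$ and $k$ such that the following holds for all $w\ge k$. Let $G$ be embedded in $\Sigma$ with edge-width at least $2w$, and let $P\subseteq V(G)$. Suppose that every connected subgraph with $m\ge w$ vertices has at most $\eps m$ vertices in $P$. Then we can find, in polynomial time, a set $D\subseteq V(G)\setminus P$ with $|D|\le k$ and a coloring of $G-D$.
\end{theorem}

Deletion sets of bounded size are the subject of a problem of Albertson \cite[Problem 3.3]{JT}. What matters here is that $D$ can avoid $P$. Applying the theorem repeatedly, each time protecting the sets found so far, we get $\lfloor\eps w/k\rfloor$ disjoint choices of $D$. Each is deleted with probability at least $p^k$, and Theorem~\ref{thm:perc} follows.

\paragraph{Crossing chains}
D-reducibility fails on $\Sigma$ because two chains can interleave around a configuration. However, this can happen at only $O(g)$ configurations simultaneously. So among many uncolored configurations, one can always be colored.

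\paragraph{The challenge}
Used in the recursion of \cite{nearlinear}, this would lose $O(g)$ configurations at each of $\log n$ stages. That is too many, since a random graph must delete all of $D$ by chance. We instead return to abandoned configurations, which requires that they survive the later stages. The auxiliary edges used in \cite{nearlinear} to triangulate the reduced graphs do not survive. We therefore add auxiliary edges only once, and work with induced subgraphs from then on.

\paragraph{Random graphs}
Replacing an edge by a path of length 2 removes its coloring constraint. In a random graph, a constant fraction of the edges are missing in this way, at uniformly random positions. If $D$ consists of vertices of bounded degree, then all its edges are missing with constant probability. This is why we need to protect the vertices of large degree.

\section{Basics}

\paragraph{Reducible sets}
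Let $J$ be embedded in $\Sigma$, and let $Z\subseteq U\subseteq V(J)$ with $J[Z]$ connected. Let $N$ be the set of vertices outside $U$ with a neighbor in $U$. Suppose that $|N|\le18$ and that every vertex of $N$ has a neighbor in $Z$. Contracting a fixed spanning tree of $J[Z]$ puts the edges between $Z$ and $N$ in a cyclic order.

A \emph{context} is a colored graph $J'$, disjoint from $Z$, that contains $J[N']$, where $N'=N\cap V(J')$. We say that $Z$ is \emph{crossed} in $J'$ if some pairing has distinct chains $A,B$ such that four of these edges, in cyclic order, end in $A,B,A,B$.

The set $Z$ is \emph{reducible in $J$}, with \emph{body} $U$, if for all $N'\subseteq N$ the colorings of $J[N']$ can be given levels in $\{0,\ldots,25\}$ so that:
\begin{itemize}
\item[(R1)] a coloring of level 0 extends to $J[N'\cup U]$;
\item[(R2)] if a context induces a coloring of positive level and $Z$ is not crossed in it, then some Kempe change of the context lowers the level.
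\end{itemize}

\subsection{Two sources of reducible sets}

\begin{lemma}\label{lem:config}
Let $Q$ be an induced subgraph of $J$ lying in a disc. Let $T$ be a plane triangulation obtained by adding vertices in the faces of $Q$, with no new edges between vertices of $Q$. Let $Y$ be a configuration in $T$ as in Theorem~\ref{thm:many}(a). Let $Z$ be the vertex set of a component of $Q[V(Y)\cap V(Q)]$, and suppose that all $J$-neighbors of $Z$ are in $Q$. Then $Z$ is reducible in $J$ with body $Z$.
\end{lemma}

\begin{proof}
Every vertex of $N$ is the image of a ring vertex. Given $N'\subseteq N$, call a ring vertex \emph{attached} if it is adjacent to $Z$ in the free completion and its image is in $N'$. A coloring of $J[N']$ colors the attached vertices properly, since consecutive attached vertices have images adjacent in $Q$. The other ring vertices can be colored greedily. We assign the least level of a ring coloring obtained in this way. Then (R1) holds.

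For (R2), take such a ring coloring of least level. For each pairing, group the attached vertices by the chains containing their images. As $Z$ is not crossed, no two groups of one pairing interleave on the ring. Join the vertices of each group by a tree drawn outside the ring, so that trees of the same pairing are disjoint and all trees are in general position.

Two pairs of colors from different pairings have exactly one color in common. Wherever two trees cross, place a vertex of this color. After subdividing, each tree is properly colored by its pair. We now have a colored plane graph in which the ring is facial and each group lies in one chain. Some Kempe change of this graph lowers the level. On the attached vertices it swaps a union of groups, so we can copy it in the context.
\end{proof}

The next lemma follows Birkhoff's analysis of short rings \cite{Birkhoff}. Theorem~\ref{thm:proj} disposes of the case that his method leaves open.

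\begin{lemma}\label{lem:small}
Let $Z,U,N$ be as in the definition of a reducible set. Suppose that $U$ and its incident edges can be drawn in a closed disc with $N$ on the boundary. If $|N|\ge4$, assume that this is their drawing in $\Sigma$. Then $Z$ is reducible with body $U$ in each of these cases:
\begin{itemize}
\item[(a)] $|N|\le4$;
\item[(b)] the disc is bounded by a 5-cycle of $J$ on $N$, and no vertex of $U$ is adjacent to all of $N$.
\end{itemize}
If $|N'|\le3$, then every coloring of $J[N']$ has level 0.
\end{lemma}

\begin{proof}
Draw only $U$, $N'$, and the edges of $J[N'\cup U]$ incident with $U$. We apply 4CT to this drawing after adding edges or identifications outside the disc.

Suppose that $|N'|\le4$. Repeatedly identify consecutive boundary vertices of equal color. If at most three remain, their colors are distinct. Make them a clique and apply 4CT. After a permutation of the colors, this gives an extension.

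Otherwise $N'=\{v_1,\ldots,v_4\}$ and consecutive colors differ. Up to permuting colors, the coloring is determined by two bits: whether $v_1,v_3$ agree, and whether $v_2,v_4$ agree. Add the 4-cycle, and join or identify either opposite pair. By 4CT, each value of each bit occurs in an extendible pattern. So if our pattern does not extend, changing exactly one bit makes it extend. Take a pairing with the colors of $v_1,v_3$ in one pair and those of $v_2,v_4$ in the other. If $Z$ is not crossed, then $v_1,v_3$ or $v_2,v_4$ lie in different chains. Swapping one of these chains changes exactly one bit, so we may assign level 1.

It remains to treat $N'=\{v_0,\ldots,v_4\}$ in case (b). Let $d_i=\{v_{i-1},v_{i+1}\}$, with indices modulo 5. Up to permuting colors, the 5-cycle has ten colorings, which we call \emph{types} and index by $\mathbb Z_{10}$. In type $2i$ only $d_i$ is monochromatic, and in type $2i+1$ both $d_i$ and $d_{i+1}$ are. The odd types are those using three colors.

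Suppose that $Z$ is not crossed. Type 0 is $(2,1,3,4,1)$; use the pairing $23|14$. If $v_0,v_2$ are in different chains, swapping that of $v_0$ gives type 1. Otherwise $v_1$ is not in the chain of $v_3,v_4$, and swapping its chain gives type 4. Type 1 is $(2,1,2,3,1)$; use the pairing $24|13$. If $v_0,v_2$ are in different chains, swapping that of $v_2$ gives type 0. Otherwise swapping the chain of $v_1$ gives type 3. By symmetry, one Kempe change takes a type $x$ into whichever we wish of the two pairs
\[
\{x+1,x+4\},\ \{x-1,x-4\}\quad(x\text{ even}),\qquad
\{x-1,x+2\},\ \{x+1,x-2\}\quad(x\text{ odd}).
\]
Give level 0 to the extendible types. Give level at most $j+1$ to $x$ if both members of one of its pairs have level at most $j$. Let $X$ be the set of types that get no level. Both pairs of each $x\in X$ meet $X$. It suffices to show that $X=\emptyset$, since then all levels are at most 9.

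Suppose that $X\neq\emptyset$. If $X$ has no two consecutive types, it contains all odd types or all even types. Otherwise we may assume $0,1\in X$. Then either $-1\in X$, or the pairs $\{2,-1\}$ of type 1 and $\{-1,6\}$ of type 0 give $2,6\in X$. So $X$ contains one of
\[
\{-1,0,1\},\qquad \{0,1,2,6\},\qquad\text{the odd types},\qquad\text{the even types}.
\]
We get a contradiction by finding an extendible type in each set. For the first three, add the 5-cycle and apply 4CT after, respectively, identifying $v_4$ with $v_1$, adding $v_3v_0$ and $v_3v_1$, or adding a vertex adjacent to all five.

For the even types, add the 5-cycle and triangulate the disc. In each nontriangular face we use a new cycle with a new center, joining each new vertex to at most two old ones. This creates no chord and no vertex adjacent to all of $N$. Discard the insides of separating triangles, which 4CT restores at the end. At least two inner vertices remain, since a single one would be adjacent to all of $N$. Now draw the five diagonals through a crosscap outside the disc. We get a triangulation $M$ of the projective plane with at least 12 faces.

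A cycle of $M$ is contractible exactly when it uses an even number of diagonals. The triangles with two diagonals are the five new faces, so every contractible triangle is a face. Hence the dual of $M$ is cyclically 4-edge-connected, and by Theorem~\ref{thm:proj} it is 3-edge-colorable. Regard the edge colors as the nonzero elements of $\mathbb Z_2^2$. On the disc they are the differences of a vertex coloring. If this coloring used only three colors on $N$, we could replace the interior by one vertex of the fourth color. That would 3-edge-color the dual of $K_6$, which is the Petersen graph. So the type is even.
\end{proof}

\subsection{Coloring many reducible sets}

\begin{lemma}\label{lem:pool}
There is an integer $C$ with the following property. Let $H$ be embedded in $\Sigma$. Consider $C+1$ disjoint vertex sets, each reducible in some induced subgraph of $H$, and a colored induced subgraph $J'$ disjoint from all of them. Then at most 25 Kempe changes of $J'$ bring one of the sets to level 0.
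\end{lemma}

\begin{proof}
We claim that in any coloring of $J'$, at most $6g$ of the sets are crossed. At least a third of the crossed sets $Z_i$ use the same pairing, say with chains $A_i,B_i$. Split the chains of this pairing at random into two classes. For some split, at least half of these sets have $A_i$ and $B_i$ in different classes. Keep those sets, and name the chains so that $A_i$ is in the first class.

Contract a spanning tree of each $Z_i$. The four interleaved edges at $Z_i$, together with paths in $A_i$ and $B_i$, form closed curves $a_i$ and $b_i$. These cross exactly once, while $a_i$ and $b_j$ are disjoint for $i\ne j$. By the intersection form, the $a_i$ are independent in $H_1(\Sigma;\mathbb Z_2)$, which has dimension $g$. This proves the claim.

Let $\rho=1/(3\cdot2^{18})$, and suppose that we have $m\ge12g$ sets of positive level. At least $m/2$ are not crossed. The level of each depends on at most 18 chains, so by (R2) a uniformly random Kempe change lowers it with probability at least $\rho$. Hence some change lowers the levels of at least $\rho m/2$ sets. Perform it, keep only these sets, and repeat until a set has level 0. With $C=12g(2/\rho)^{25}$, there are enough sets for 25 rounds.
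\end{proof}

The next lemma is what prevents losses from accumulating.

\begin{lemma}\label{lem:order}
Let $H$ be embedded in $\Sigma$, and let $B,Z_1,\ldots,Z_m$ partition its vertices. Suppose that $H[B]$ is colored and that each $Z_i$ is reducible in $J_i=H[B\cup Z_1\cup\cdots\cup Z_i]$. Then we can color the subgraph induced by $B$ and all but at most $C$ of the sets $Z_i$, with polynomially many uses of Lemma~\ref{lem:pool}.
\end{lemma}

\begin{proof}
We maintain a position $p$, a set $I\subseteq\{1,\ldots,p\}$, and a coloring of $J'=H[B\cup\bigcup_{i\in I}Z_i]$. Initially $p=0$. The indices in $\{1,\ldots,p\}\setminus I$ are \emph{omitted}. If at most $C$ are omitted, we increase $p$, or stop if $p=m$.

If $C+1$ are omitted, Lemma~\ref{lem:pool} brings an omitted set $Z_i$ to level 0. Let $U_i$ be its body. Keep the colors of the vertices of $J'$ in $J_i-U_i$, and color $U_i$ by (R1). This colors $B$, the set $Z_i$, and every $Z_j$ with $j\in I$ and $j<i$. Discard all other colors, set $p=i$, and replace $I$ by $\{j\in I: j<i\}\cup\{i\}$.

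Each such step increases the indicator vector of $I$ lexicographically. The set $I$ is determined by $p$ and at most $C+1$ omitted indices. So there are at most $(m+1)^{C+2}$ steps of this kind.
\end{proof}

\section{Coloring all but a few unprotected vertices}

We now prove Theorem~\ref{thm:delete}. A cycle is \emph{short} if it is a triangle, or a 4-cycle with an unprotected vertex. An embedded graph of edge-width at least 5 is \emph{tight} if no short cycle has a vertex inside, and every short 4-cycle has a chord inside.

\subsection{Finding a reducible set}

\begin{lemma}\label{lem:find}
There are $\eta>0$ and $r\ge4$ such that the following holds. Let $H$ be tight with edge-width greater than $r$. Let $J$ be a connected induced subgraph with $m>r$ vertices, at most $\eta m$ of them protected. Then $J$ has a reducible set of at most $r$ vertices, none of them protected.
\end{lemma}

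\begin{proof}
Choose $\eta<\min\{c_0/1080,\,1/(27n_0),\,1/100\}$.

\paragraph{A planar piece}
We use the $r$-divisions of Frederickson \cite{Fre}, obtained from the separator theorem for surfaces \cite{GHT}. For a suitable constant $r$, they express $J$ as a union of induced subgraphs with at most $r$ vertices each, and with total order at most $(1+\eta)m$.

In each of these subgraphs, \emph{mark} the vertices that are protected or have a $J$-neighbor outside it. There are at most $3\eta m$ marks in total. So one of the subgraphs has a component $Q_0$ with $\mu_0\le3\eta|Q_0|$ marked vertices. Since $J$ is connected and larger than $Q_0$, we have $\mu_0\ge1$. By the edge-width, $Q_0$ lies in a disc, and we view it as a plane graph. It suffices to find a reducible set of unmarked vertices in $Q_0$.

\paragraph{Passing to a block}
An unmarked vertex of degree at most 2 is reducible by Lemma~\ref{lem:small}, so assume that there is none. Consider a 2-connected block $F$ of $Q_0$ that contains one or two cut vertices $x,y$ (possibly equal) and whose other vertices are unmarked. All edges of $J$ leaving $F$ are incident with $x$ or $y$.

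If $x,y$ lie on a common face of $F$, then a component of $F-\{x,y\}$ is reducible by Lemma~\ref{lem:small}. Otherwise we may assume that $y$ is not on the outer face. Everything attached to $F$ at $y$ then lies in inner faces not incident with $x$. So the component $U$ of $J-x$ containing $F-x$ forms a planar graph with $x$. A neighbor of $x$ in $F$ is unmarked and is reducible with body $U$. We may therefore assume that there is no such block.

In the block--cut tree of $Q_0$, call a node \emph{special} if it is a marked cut vertex, a block with a marked non-cut vertex, or a node of degree at least 3. At most $\mu_0$ nodes are of the first two kinds, and they include all leaves. So at most $2\mu_0$ nodes are special. The other nodes have degree 2 and are bridges or unmarked cut vertices. A path of them has at most three nodes, since an unmarked vertex does not have degree 2. Hence the tree has fewer than $8\mu_0$ edges.

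Mark all cut vertices too. Counted over all blocks, there are at most $9\mu_0$ marks. So some block $Q$ has $\mu_1$ marked vertices with $1\le\mu_1\le27\eta|Q|$. In particular $Q$ is 2-connected and $|Q|\ge n_0$. An unmarked vertex of $Q$ has all its $J$-neighbors in $Q$.

\paragraph{Triangulating}
Put a new vertex, an \emph{apex}, in the outer face of $Q$ and in each nontriangular inner face, and join it to the boundary of its face. This gives a plane triangulation $T$. Mark the outer apex and the apices of degree 4.

Since $Q$ is induced in $H$ and $H$ is tight, an inner face of length 4 has only protected vertices. By Euler's formula there are at most $2\mu_1$ such faces. So $T$ has $\mu\le4\mu_1$ marked vertices, and $10\mu<c_0|T|$. Apply Theorem~\ref{thm:many} to $T$.

In case (a), some configuration has no marked vertex. It contains a vertex of $Q$. Otherwise, as apices are pairwise nonadjacent, it would be a single vertex of degree at least 5. Lemma~\ref{lem:config} now gives the required set.

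\paragraph{Obstructing cycles}
In case (b), more than $10\mu$ disjoint cycles cut the sphere into regions. The regions are the nodes of a tree whose edges are the cycles. Call a region \emph{clean} if its closure has no marked vertex. At most $2\mu$ regions are not clean.

There is a clean leaf, or there are two adjacent clean regions of degree 2. Otherwise there are at most $2\mu$ leaves, so the nodes of degree at least 3 have total degree at most $6\mu$. The remaining unclean nodes have total degree at most $4\mu$. Every edge would meet one of these nodes, giving at most $10\mu$ edges.

Suppose first that a clean leaf is bounded by the cycle $C_1$. It avoids the outer apex, so it is a disc of $\Sigma$. Its interior contains a vertex of $Q$. Otherwise the interior would consist of apices of degree at least 5, hence of just one, with $|C_1|=5$, and $C_1$ would not be obstructing. Let $Z=U$ be a component of the part of $Q$ in this interior. All its $J$-neighbors are on $C_1$.

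Suppose next that two adjacent clean regions are bounded by $C_1,C_2$ and by $C_2,C_3$, with the outer apex beyond $C_1$. Let $W$ consist of the vertices of $Q$ on $C_2$ and all neighbors of apices on $C_2$. Then $Q[W]$ is connected. Since the cycles are non-touching, $W$ lies strictly between $C_1$ and $C_3$. Let $Z$ be the component containing $W$ of the part of $Q$ strictly between $C_1$ and $C_3$. Let $U$ be the component of $J-V(C_1)$ containing $Z$.

A face of $Q$ whose apex is on $C_2$ has only unmarked vertices, so it contains no part of the connected graph $J$. Thus $J$ meets the curve $C_2$ only in vertices of $W$. A path in $U$ that leaves $C_2$ towards $C_1$ runs through unmarked vertices, so it uses only edges of $Q$. It therefore stays between $C_1$ and $C_2$, within $Z$, until it returns to $C_2$. It follows that $U$ lies inside $C_1$, and that each of its neighbors is on $C_1$ and is adjacent to $Z$.

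In both situations we apply Lemma~\ref{lem:small}. If $U$ has five neighbors, then $C_1$ is a 5-cycle of $J$. A vertex of $U$ adjacent to all five would divide the inside of $C_1$ into five triangles, which are empty because $H$ is tight. Then $T$ would have just one vertex inside $C_1$, which is impossible. So $Z$ is reducible.
\end{proof}

\subsection{Completing the coloring}

We prove Theorem~\ref{thm:delete} with $\eps=\eta/2$ and $k=(r+2)C$.

\paragraph{Making the graph tight}
As long as a short cycle has a vertex inside, delete all vertices inside it. Call the resulting graph $G_1$.

For every short 4-cycle $abcd$ whose inside is a face of $G_1$, with $a\notin P$, draw the \emph{diagonal} $ac$ in this face. This creates no parallel edges. Otherwise $G_1$ would have a third path of length at most 2 from $a$ to $c$. The three paths lie in a disc, so one of them is inside the cycle formed by the other two. This cycle is short, so the inner path has no internal vertex. It is then an edge inside the face $abcd$, a contradiction.

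Now run the same deletion process on the graph with diagonals, erasing a diagonal as soon as one of its vertices $a,b,c,d$ is deleted. Call the result $H$.

The graph $H$ is tight. Indeed, a short 4-cycle of $H$ with no chord inside would bound a face. Diagonals are incident only with triangular faces, so this cycle belongs to $G_1$, where it also bounds a face. It would then have received a diagonal and kept it.

Each diagonal is homotopic to a path of length 2 in $G$. So $H$ has edge-width at least $w>r$. Also, the vertices of a connected subgraph of $H$ of order $m\ge w$ lie in a connected subgraph of $G$ of order at most $2m$. Hence at most $2\eps m=\eta m$ of them are protected.

\paragraph{Coloring the tight graph}
Starting from $H$, as long as some component has at least $w$ vertices, remove from it a reducible set given by Lemma~\ref{lem:find}. The components that remain have no noncontractible cycles, so 4CT colors them. Apply Lemma~\ref{lem:order} to the removed sets in reverse order. This colors all of $H$ except at most $rC$ unprotected vertices.

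\paragraph{Restoring the deleted vertices}
We undo the two deletion processes, first from $H$ to $G_1$ and then from $G_1$ to $G$. The diagonals are no longer needed.

Let $K$ be a component of $G_1-V(H)$ in the first case, or of $G-V(G_1)$ in the second. Consider the last step of the process that deleted a vertex of $K$, and let $C_K$ be its short cycle. The vertices of $C_K$ survived this step, so they are not in $K$. Hence $K$ lies inside $C_K$. All vertices inside $C_K$ were gone after this step, so all neighbors of $K$ are on $C_K$. By Lemma~\ref{lem:small}, $K$ is reducible with body $K$.

Apply Lemma~\ref{lem:order}, with $B$ the set of vertices colored so far and with these components as the sets $Z_i$. At most $C$ components are omitted. If an omitted $K$ has four colored neighbors, they are the vertices of $C_K$, and we uncolor an unprotected one. Each omitted component now has at most three colored neighbors, so Lemma~\ref{lem:small} colors it. The components are pairwise nonadjacent, so these colorings do not conflict. Each of the two restorations thus loses at most $C$ unprotected vertices, for a total of at most $(r+2)C=k$.

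\paragraph{Running time}
The $r$-divisions and the insides of cycles can be computed in polynomial time, and $Q_0$ has constant size. In Lemma~\ref{lem:small}, it suffices to regard as extendible the patterns produced by a constant number of calls to the algorithms of \cite{linear} and Theorem~\ref{thm:proj}. In Lemma~\ref{lem:pool} only a constant number of chains matter, so we can try all choices. Lemma~\ref{lem:order} uses it polynomially many times. This completes the proof of Theorem~\ref{thm:delete}.

\section{Four-coloring a random graph}

Let $G$ be uniformly random among the graphs on $\{1,\ldots,n\}$ that embed in $\Sigma$, and let $n!\,a_n(\Sigma)$ be their number. We use two published facts.

First, there is an absolute constant $\gamma$ such that every surface of Euler genus $g\ge0$ satisfies
\begin{equation}\label{eq:count}
a_n(\Sigma)=\Theta\bigl(n^{5(g-2)/4-1}\gamma^n\bigr).
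\end{equation}
This is proved in \cite{GN} for the sphere and in \cite{CFGMN} in general.

Second, fix a connected planar graph $F$ with a root vertex. A \emph{pendant copy} of $F$ is an induced copy joined to the rest of the graph by a single edge, incident with the root. McDiarmid \cite{McD} proved that, for some $\alpha>0$, the graph $G$ has at least $\alpha n$ disjoint pendant copies of $F$ with probability $1-e^{-\Omega(n)}$. Taking $F=K_4$ gives the lower bound on the chromatic number in Theorem~\ref{thm:main}.

\subsection{Short cycles and large degrees}

The next lemma uses counting by surgery, as in \cite{BGR} for short cycles and in \cite{MR} for large degrees.

\begin{lemma}\label{lem:random}
Choose, in any way, one embedding in $\Sigma$ for each graph. There is $\delta>0$, and for every $\theta>0$ there is $\Delta$, such that with probability $1-O(n^{-1/8})$:
\begin{itemize}
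\item[(a)] every cycle of $G$ of length at most $\delta\log n$ is contractible;
\item[(b)] every subtree of $G$ with $s\ge(\delta/5)\log n$ vertices has fewer than $\theta s$ vertices whose degree in $G$ exceeds $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K\subseteq G$ be a cycle or a tree with $s\ge2$ vertices. Cut the surface along $K$ and delete the edges of $K$. Each corner of $K$ becomes a vertex, called a \emph{copy}, which inherits the edges of $G$ in that corner. We also allow up to $s$ corners to be split into two copies.

Cap each of the $b\in\{1,2\}$ boundary circles with a disc. In each disc draw a path, its \emph{spine}, with one vertex for each copy on the circle. Match these vertices to the copies in cyclic order. The resulting graph $G'$ has $n'\le n+5s$ vertices.

Regard the first copy of each vertex of $K$ as the old vertex. Choose labels for the new vertices in $n'!/n!$ ways, and give the remaining labels to the old vertices in their original order. Spine vertices have degree at most 3. So, given $G'$ and the first vertex of each spine, $O(s)$ bits identify the spines and the copies. Another $O(s)$ bits say how to glue the copies back together; for a tree, they give its plane shape and the split corners. This recovers $G$, $K$, the splits, and the choice of labels.

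Consequently, if the capped surface $\Sigma'$ is connected, the expected number of choices of $K$ and its splits that lead to given $s$, $n'$, and $\Sigma'$ is at most
\begin{equation}\label{eq:surgery}
2^{O(s)}\,(n')^b\,a_{n'}(\Sigma')/a_n(\Sigma).
\end{equation}

For (a), let $K$ be a noncontractible cycle, with no splits. If $K$ is one-sided, then $b=1$ and the Euler genus drops by 1. If it is two-sided and nonseparating, then $b=2$ and the Euler genus drops by 2. In both cases \eqref{eq:count} bounds \eqref{eq:surgery} by $2^{O(s)}n^{-1/4}$.

If $K$ separates, we get surfaces $\Sigma_1,\Sigma_2$ with one spine each and with Euler genera $g_1,g_2\ge1$ summing to $g$. Put $\beta_i=5(g_i-2)/4$, and note that $\beta_i\ne-1$. The factor $(n')^ba_{n'}(\Sigma')$ is then replaced by
\[
\sum_j j\,a_j(\Sigma_1)\,(n'-j)\,a_{n'-j}(\Sigma_2)
=O\bigl(\gamma^{n'}(n^{\beta_1+\beta_2+1}+n^{\beta_1}+n^{\beta_2})\bigr).
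\]
Since $a_n(\Sigma)=\Theta(\gamma^nn^{\beta_1+\beta_2+3/2})$ and $\beta_i\ge-5/4$, we again get $2^{O(s)}n^{-1/4}$. Summing over $s\le\delta\log n$ proves (a) for small $\delta$.

For (b), let $K$ be a tree with at least $\theta s$ vertices of degree more than $\Delta$, and select $\lceil\theta s\rceil$ of them. At each selected vertex, split a corner at one of the more than $\Delta$ angles between consecutive edges of $G$. Here $b=1$ and $\Sigma'=\Sigma$. By \eqref{eq:surgery}, the expected number of such trees is at most $n\,2^{O(s)}\Delta^{-\theta s}$, where the implicit constant does not depend on $\Delta$. For large $\Delta$, the sum over $s\ge(\delta/5)\log n$ is $O(1/n)$.
\end{proof}

\subsection{Missing edges}

For a vertex $u$, form $N^*(u)$ from its neighborhood by replacing each neighbor of degree 2 by the other neighbor of that vertex. Call $u$ \emph{branching} if $|N^*(u)|\ge3$. A \emph{bead} is a vertex of degree 2 with two branching neighbors.

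Let $R$ be the graph on the branching vertices in which two vertices are adjacent if they are adjacent in $G$ or share a bead. An edge of $R$ is \emph{missing} if it is not an edge of $G$. Let $G_0$ be obtained from $G$ by deleting the beads and adding the missing edges. Then $G$ contains a subdivision of $G_0$. Conversely, an embedding of $G_0$ gives one of $G$, by drawing the beads along their edges.

It suffices to color the subgraph of $G$ induced by the branching vertices. Every other vertex has at most two neighbors of degree different from 2. So we can color these other vertices greedily, taking those of degree 2 last.

\begin{lemma}\label{lem:missing}
There is $\alpha>0$ such that $R$ has at least $\alpha n$ missing edges with probability $1-e^{-\Omega(n)}$. Given $G_0$, $R$, and their number, the missing edges form a uniformly random subset of $E(R)$ of that size.
\end{lemma}

\begin{proof}
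Let $F$ be $K_4$ with one edge subdivided, rooted at a vertex of degree 3. Each pendant copy of $F$ contributes a missing edge, which proves the first statement.

Let $\pi$ be a permutation of $E(R)$. For each $e\in E(R)$, move the beads of $e$ to $\pi(e)$, and let $\pi(e)$ be missing exactly when $e$ was. Every edge of $R$ is still present or has a bead. So the branching vertices still have degree at least 3, and the set of vertices of degree 2 is unchanged. It follows that $N^*(u)$ is unchanged for every vertex $u$ other than a bead. The new graph therefore has the same $G_0$ and $R$, and it embeds in $\Sigma$. Thus the permutations of $E(R)$ act on the graphs with given $G_0$ and $R$, which proves the second statement.
\end{proof}

\paragraph{The algorithm}
Let $\eps,k$ be as in Theorem~\ref{thm:delete}, and let $\delta,\Delta$ be as in Lemma~\ref{lem:random} with $\theta=\eps/4$. Put
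\[
w=\Bigl\lfloor\frac\delta4\log n\Bigr\rfloor,\qquad
t=\Bigl\lfloor\frac{\eps w}{2k(\Delta+1)}\Bigr\rfloor .
\]
Compute $G_0$ and $R$, and embed $G_0$ in $\Sigma$ by Mohar's algorithm \cite{Mohar}. This embeds both $R$ and $G$, and we use this embedding of $G$ in Lemma~\ref{lem:random}. Let $P_0$ be the set of vertices of degree more than $\Delta$ in $R$.

For $i=1,\ldots,t$, run the algorithm of Theorem~\ref{thm:delete} on $R$, giving up if it fails. We protect $P_0$, the sets $D_1,\ldots,D_{i-1}$ found earlier, and their neighbors in $R$. The result is a set $D_i$ and a coloring of $R-D_i$. Let $F_i$ be the set of edges of $R$ incident with $D_i$.

If for some $i$ all edges of $F_i$ are missing, give the vertices of $D_i$ arbitrary colors. This colors the branching vertices of $G$ properly, and we complete the coloring greedily. The running time is polynomial.

\paragraph{Probability of success}
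Call $(G_0,R)$ \emph{good} if $R$ has edge-width at least $2w$ and each of its connected subgraphs with $m\ge w$ vertices has at most $\eps m/2$ vertices in $P_0$. A cycle of $R$ gives a homotopic cycle of $G$ at most twice as long. A tree of $R$ with $m$ vertices gives a tree of $G$ with between $m$ and $2m$ vertices. Degrees in $R$ are at most those in $G$. So by Lemma~\ref{lem:random}, the pair is good with probability $1-O(n^{-1/8})$.

Condition on a good pair, and on the number of missing edges, assumed to be at least $\alpha n$. We protect at most $tk(\Delta+1)\le\eps w/2$ vertices outside $P_0$, so Theorem~\ref{thm:delete} applies in all $t$ runs. The sets $F_i$ are determined by $(G_0,R)$. They are pairwise disjoint, and each has at most $k\Delta$ edges.

For large $n$, the graph $R$ has at most $4n$ edges. Reveal the edges of $F_1,\ldots,F_t$ one at a time. By Lemma~\ref{lem:missing}, each is missing with conditional probability at least
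\[
\frac{\alpha n-tk\Delta}{4n}\ge\frac\alpha5 .
\]
Hence the probability that no $F_i$ is entirely missing is at most
\[
\bigl(1-(\alpha/5)^{k\Delta}\bigr)^t=n^{-\Omega(1)} .
\]
Adding the failure probabilities of Lemmas~\ref{lem:random} and~\ref{lem:missing} completes the proof of Theorem~\ref{thm:main}.

\end{document}
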